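\documentclass[11pt]{book}
\usepackage{amsmath,amssymb}
\newtheorem{statement}{Statement}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle_s}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\begin{document}
\title{{\bf THE IRREDUCIBLE AREA OF BLACK HOLES IN SUPERGRAVITY}\\[2ex]
{\it Stable Horizons, Dilatons and the Quartic Invariant}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter{INTRODUCTION}

\section{From the Entropy of BPS Black Holes to a Bound for All Black Holes}

The entropy of a black hole is a quarter of its horizon area $A$, in Planck units. For a BPS black hole this area is fixed by the charges alone, because the scalar fields are attracted at the horizon to a minimum of the geodesic potential \cite{attr}. In $N=8$ supergravity the result is
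\begin{equation}
A=4\pi\sqrt{I_4(Q)},\qquad I_4(Q)>0,
\label{bps}
\end{equation}
where $Q$ is the charge vector in the ${\bf 56}$ of $E_{7(7)}$ and $I_4$ is the quartic invariant \cite{KK}. This formula is the central result of the lectures of D'Auria and Fr\'e \cite{DF}. They obtain it for static, spherical, supersymmetric solutions and trace it to generating solutions in the $STU$ model. It was later extended, with $|I_4|$ in place of $I_4$, to the static extremal holes with $I_4<0$ \cite{FK}.

Our purpose is to find what \eqref{bps} says about an arbitrary black hole, which need not be supersymmetric, extremal, stationary or symmetric in any way. The prototype is Einstein--Maxwell theory. There every {\it stable horizon} (section \ref{stable}) with charges $q_e,q_m$ satisfies
\begin{equation}
A\ge 4\pi(q_e^2+q_m^2),
\end{equation}
so the extremal Reissner--Nordstr\"om hole has the least area allowed by its charges \cite{Gib,DJR}. The proof applies the Schwarz inequality to the flux densities.

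In 1998 Gibbons \cite{Gib} argued that the attractor value is a lower bound in the same sense in every theory of scalars and abelian vectors. However, his use of the Schwarz inequality, eq.~(33) of \cite{Gib}, is not valid when the scalars vary over the horizon. Each kind of flux can then gather in the region where it costs little energy.

The rigorous results known to us are partial. For Einstein--Maxwell--dilaton theory,
\begin{equation}
L=R-2(\partial\phi)^2-e^{-2\gamma\phi}F^2,\qquad \gamma>0,
\label{emd}
\end{equation}
Fajman and Simon \cite{FS} proved the expected bound $A\ge8\pi|q_eq_m|$ when the electric and magnetic flux densities are proportional. In general they obtained weaker estimates, which depend on the flux profiles or on the geometry. Yazadjiev \cite{Yaz} proved $A\ge 8\pi\sqrt{|q_e^2q_m^2-J^2|}$ for axisymmetric horizons and $\gamma^2\le3$. See also \cite{Rog} for axisymmetric horizons with an axion.

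One reason for the difficulty is that the would-be minimizer is far from unique. Emparan \cite{Emp} found extremal holes in external fields whose horizons are distorted, with non-constant scalars, and yet have exactly the attractor area.

\section{The Horizon Area and the Quartic Invariant}

We prove the following. No symmetry, smallness or proportionality is assumed.
\begin{enumerate}
\item {\it The full $N=8$ theory} (Statement \ref{main1}). There is a universal constant $c_*\in(0,1]$ such that the infimum of the areas of all stable horizons of charge $Q$ is
\begin{equation}
A_{\min}(Q)=\begin{cases}4\pi c_*\sqrt{I_4(Q)}&\text{if } I_4(Q)>0,\\ 0&\text{if } I_4(Q)\le0.\end{cases}
\label{amin}
\end{equation}
All $70$ scalars and all $56$ flux densities may vary over the horizon. A charge therefore carries an irreducible area exactly when it is the charge of a regular $1/8$ BPS black hole.

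\item {\it The sharp constant without axions} (Statements \ref{main2} and \ref{cor}). If the scalars on the horizon are the three $STU$ dilatons, possibly together with those of $SO(4,4)$, then
\begin{equation}
A\ge4\pi\sqrt{|q_1q_2q_3q_4|}.
\end{equation}
For a four-charge BPS vector the right hand side is exactly \eqref{bps}. The same sharp bound holds for any number of constituents.

\item {\it The critical coupling} (Statements \ref{counter} and \ref{cor}). In the theory \eqref{emd}, the inequality $A\ge8\pi|q_eq_m|$ holds for all stable horizons if and only if $\gamma\le1$. For $\gamma>1$ it fails with any positive constant in place of $8\pi$.
\end{enumerate}
We do not determine whether $c_*=1$ when all the axions are allowed.

Chapter \ref{ch2} gives the definitions and the counterexamples. Chapter \ref{ch3} shows how to average an arbitrary horizon about a well chosen axis, losing only a constant factor in the charge. In chapter \ref{ch4} this is combined with the geometry of $E_{8(8)}$ to give \eqref{amin}. In chapter \ref{ch5} the same averaging gives compactness for a variational problem, whose solution yields the sharp constant.

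\chapter{STABLE HORIZONS IN SUPERGRAVITY}
\label{ch2}

\section{Summary of the $N=8$ conventions}
\label{conv}

Let $\cV(\phi)$ be the coset representative of $E_{7(7)}/SU(8)$ in the real ${\bf 56}$, and let $P$ be the symmetric part of $\cV^{-1}d\cV$. The lagrangian is $R-2|P|^2$ plus the vector terms, with $|P|^2=\frac1{24}{\rm tr}\,P^2$. In this metric the roots have length $2$ and the weights $\Lambda$ of the ${\bf 56}$ have length $\sqrt3$. In a weight basis the geodesic potential is
\begin{equation}
V(\phi,\rho)=\tfrac14\sum_\Lambda\big(\cV^{-1}\rho\big)_\Lambda^2 .
\end{equation}
If $d$ is the distance in the scalar manifold, the length of the weights implies
\begin{equation}
V(\phi',\rho)\le e^{2\sqrt3\,d(\phi,\phi')}\,V(\phi,\rho).
\label{lip}
\end{equation}

The invariant $I_4$ is normalized as in \eqref{bps}. On the four weights of the four-charge $STU$ black hole, and on a pair of opposite weights, it reduces respectively to
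\begin{equation}
I_4=\rho_1\rho_2\rho_3\rho_4,\qquad I_4=-\tfrac14\rho_+^2\rho_-^2 .
\label{norm}
\end{equation}
Each non-zero level set of $I_4$ is a single $E_{7(7)}$ orbit \cite{FG}. The orbits with $I_4=0$ have the origin in their closure. Charges are treated as real numbers throughout.

\section{General definition of stable horizons}
\label{stable}

Let $\Sigma$ be a smooth, closed, connected, oriented spacelike surface, with metric $g$ and Gauss curvature $K$. Let $\ell,k$ be its outgoing and ingoing future null normals, with $\ell\cdot k=-1$. We call $\Sigma$ a {\it stable horizon} if it is a stable marginally outer trapped surface in the sense of \cite{AMS,DJR}, that is:
\begin{enumerate}
\item the expansion $\theta$ of $\ell$ vanishes;
\item $\delta_X\theta\ge0$ for some $X=\beta_1\ell-\beta_2k$ with $\beta_1\ge0$ and $\beta_2>0$.
\end{enumerate}
Outermost apparent horizons have this property, and so do stable minimal surfaces in time symmetric data.

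The $56$ field strengths pull back to $\Sigma$ as $\rho\,dA$. The charge and the relevant component of the Einstein tensor are
\begin{equation}
Q=\frac1{4\pi}\int_\Sigma\rho\,dA,\qquad W\equiv G(\ell,k)=|P|^2+V(\phi,\rho),
\end{equation}
where from now on $P$ contains only derivatives along $\Sigma$.

By the Raychaudhuri equation the variation of $\theta$ along $\beta_1\ell$ is non-positive. The variation along $-\beta_2k$ is $\beta_2(K-W+\dv Y-|Y|^2)$, where $Y$ is the normal connection form minus $d\log\beta_2$ \cite{AMS}. So the last bracket is non-negative. Following \cite{GS}, multiply it by $f^2$ and integrate. This gives $\int|\nabla f|^2+(K-W)f^2\ge0$ for all $f$. Writing the lowest eigenfunction of $-\Delta+K-W$ as $e^v$, we obtain
\begin{equation}
K-\Delta v\ \ge\ |\nabla v|^2+|P|^2+V(\phi,\rho).
\label{master}
\end{equation}
Our lower bounds use nothing else. They therefore remain true in the presence of further matter obeying the dominant energy condition. If $Q\neq0$, integration of \eqref{master} shows that $\Sigma$ is a sphere.

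Conversely, every set $(g,v,\phi,\rho)$ on $S^2$ with equality in \eqref{master} belongs to a stable horizon. On $S^2\times\mathbb R$ take the metric $g+e^{2v}dr^2$, pull back $\phi$ and the closed forms $\rho\,dA$, and let the extrinsic curvature and the scalar momenta vanish. All electric and magnetic fields point along $\partial_r$, so the momentum density is zero. The scalar curvature is $2(K-\Delta v-|\nabla v|^2)=2W$, which is the hamiltonian constraint. These are therefore time symmetric Cauchy data. Every sphere of constant $r$ is totally geodesic, and it is stable with $X=\partial_r$.

Note finally that $g\to c^2g$, $\rho\to\rho/c$ preserves \eqref{master} and sends $(A,Q)$ to $(c^2A,cQ)$.

\section{The simplest example: one dilaton}
\label{example}

The previous section applies to the theory \eqref{emd}, with $|P|^2=|\nabla\phi|^2$ and $V=e^{2\gamma\phi}\rho_e^2+e^{-2\gamma\phi}\rho_m^2$. For $B>0$ and $x\in[-1,1]$ put $L_\pm=\cosh B\pm x\sinh B$ and $\Gamma=L_+L_-$. Consider
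\begin{gather}
g=\frac{\Gamma\,dx^2}{1-x^2}+\frac{1-x^2}{\Gamma}\,d\vartheta^2,\qquad e^{2v}=\Gamma,\qquad e^{2\phi}=\frac{L_+}{L_-},\nonumber\\
e^{\gamma\phi}\rho_e=\frac1{L_+\sqrt{2\Gamma}},\qquad e^{-\gamma\phi}\rho_m=\frac1{L_-\sqrt{2\Gamma}} .
\label{family}
\end{gather}
Since $\Gamma(\pm1)=1$, this is a smooth sphere of area $4\pi$. For $\gamma=1$ these are distorted horizons of the kind found in \cite{Emp}. For every $\gamma$ they satisfy \eqref{master} with equality, as we verify in appendix \ref{app}.

The substitution $r=L_-/L_+$, for which $dr=-\sinh 2B\,dx/L_+^2$, gives
\begin{equation}
\sqrt2\,q_e=\sqrt2\,q_m=\frac12\int_{-1}^1 r^{(\gamma-1)/2}\frac{dx}{L_+^2}
=\frac{2\sinh\big((\gamma+1)B\big)}{(\gamma+1)\sinh2B}.
\end{equation}
For $\gamma=1$ the whole family has $A=8\pi q_eq_m$. For $\gamma>1$ the charges diverge as $B\to\infty$, at fixed area.

The case $\gamma=\sqrt3$ lies inside the $N=8$ theory. One lets the scalars run along a weight $\Lambda$ and puts the fluxes $2\rho_e,2\rho_m$ in the weights $\mp\Lambda$, so that $I_4=-4q_e^2q_m^2$. Using duality and scaling we conclude:

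\begin{statement}
\label{counter}
For $\gamma>1$ the theory \eqref{emd} has time symmetric stable horizons with $A/|q_eq_m|$ arbitrarily small. In $N=8$ supergravity every $Q$ with $I_4(Q)<0$ is carried by time symmetric stable horizons of arbitrarily small area.
\end{statement}

These examples live on $S^2\times\mathbb R$, and we make no claim about asymptotically flat extensions. At $\gamma=\sqrt3$, small areas at fixed charge were already known to occur for rotating Kaluza--Klein holes \cite{Ras}.

\chapter{AVERAGING A HORIZON WITHOUT SYMMETRY}
\label{ch3}

By \eqref{master} and the Gauss--Bonnet theorem,
\begin{equation}
m\equiv(K-\Delta v)\,dA
\end{equation}
is a smooth non-negative measure of mass $4\pi$. It dominates the Dirichlet energies of $v$ and $\phi$. Estimates for the metric degenerate where $m$ concentrates a mass $2\pi$. There is room for only two such places, and we shall put the poles of our axis there.

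\section{The choice of the poles}

By Hersch's lemma \cite{Her} we can identify $\Sigma$ conformally with the unit sphere so that $m$ has its centre of mass at the origin. A cap of angular radius $1$ then has mass at most $4\pi/(1+\cos1)<3\pi$.

Call a closed cap {\it heavy} if its mass is at least $3\pi/2$. Let $B(N,r_1)$ be a heavy cap of least radius. Let $B(S,r_2)$ have least radius among the heavy caps whose interior does not meet the first. If there are none, let $S$ be the antipode of $N$. These points have two properties.
\begin{enumerate}
\item ${\rm dist}(N,S)\ge\frac12$. Indeed, if the second cap exists, both lie in $B(N,2\,{\rm dist}(N,S))$, which then has mass at least $3\pi$.
\item Put $D(x)={\rm dist}(x,\{N,S\})$. No cap $B(x,r)$ with $2r\le D(x)$ is heavy. If it were, then $r\ge r_1$, so it would not overlap the first cap. Hence $r\ge r_2$, so it would not overlap the second either. The total mass would be at least $9\pi/2$.
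\end{enumerate}

Let $e^{t+i\vartheta}$ be a conformal coordinate on the sphere with its zero at $N$ and its pole at $S$. In terms of chordal distances, the line element of the flat cylinder $dt^2+d\vartheta^2$ is
\[
\frac{|N-S|\,|dx|}{|x-N|\,|x-S|}\ \ge\ \frac{|dx|}{5D(x)} .
\]
A flat disc of radius $r_0=1/20$ about $x$ therefore lies in the cap of radius $(e^{5r_0}-1)D(x)<D(x)/2$. Thus
\begin{equation}
m(\text{any flat disc of radius } r_0)\le 3\pi/2 .
\label{light}
\end{equation}

\section{The averaged fields}

Write $g=e^{2u}(dt^2+d\vartheta^2)$ and $\psi=u+v$. Then $m=-(\partial_t^2+\partial_\vartheta^2)\psi\,dt\,d\vartheta$. Fix once and for all a smooth $j\ge0$, supported in $[-1,1]$, with $\int j=1$, and set
\begin{equation}
\bar F(s)=\av F=\frac1{2\pi}\iint j(t-s)\,F(t,\vartheta)\,dt\,d\vartheta .
\end{equation}
The function $\bar\psi$ is concave. Smoothness at the poles gives $\bar u'\to\mp1$ and $\bar v'\to0$ as $s\to\pm\infty$.

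We need the estimate of Brezis and Merle \cite{BM}. If $\mu\ge0$ has mass at most $M$ in a bounded plane domain $\Omega$, and $0<pM<4\pi$, then
\begin{equation}
\int_\Omega\exp\Big(\frac p{2\pi}\int\log^+\frac1{|x-x'|}\,d\mu(x')\Big)dx\le C(\Omega,pM).
\label{bm}
\end{equation}
It follows from Jensen's inequality and the local integrability of $|x|^{-pM/2\pi}$.

Since $\psi=-|t|+O(1)$, the Green function of the cylinder gives
\[
\psi(x)={\rm const}-\frac1{4\pi}\int|t-t'|\,dm(x')-\frac1{2\pi}\int\log\big|1-e^{-|t-t'|+i(\vartheta-\vartheta')}\big|\,dm(x').
\]
The first integral term is a $1$--Lipschitz function of $t$, and the second has zero mean on every circle. On the slab $|t-s|\le1$ we therefore have
\[
\psi(x)-\bar\psi(s)\le C+\frac1{2\pi}\int\log^+\frac1{|x-x'|}\,dm(x').
\]

Cover the slab by a fixed number of discs of radius $r_0/2$. On each of them, the part of $m$ outside the concentric disc of radius $r_0$ contributes a bounded amount. By \eqref{light}, we can apply \eqref{bm} to the remaining part with $p=5/2$. Hence $\av{e^{\frac52(\psi-\bar\psi(s))}}\le C$.

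By the Poincar\'e and Trudinger inequalities, bounds on the Dirichlet energy and on the mean of a function $\eta$ on the slab give a bound on $\av{e^{5\eta}}$. H\"older's inequality with exponents $5/4$ and $5$ now yields:

\begin{statement}
\label{osc}
If $\eta$ has Dirichlet energy at most $C_1$ on the slab $|t-s|\le1$, and $|\av\eta|\le C_1$, then
\[
\av{e^{2(\psi-\bar\psi(s))+\eta}}\le C_2 .
\]
The constant $C_2$ depends only on $C_1$. It does not depend on $s$ or on the horizon.
\end{statement}

\chapter{$N=8$ SUPERGRAVITY: THE UNIVERSAL BOUND}
\label{ch4}

\section{The quartic invariant as a distance}

Axisymmetric area inequalities are known to reduce to estimates of distance in the target space of the three dimensional theory \cite{GJR,Yaz}. For $N=8$ supergravity this is the riemannian symmetric space of $E_{8(8)}$ \cite{BMG}.

The Lie algebra is graded by the coroot $h$ of its highest root:
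\[
\mathfrak e_{8(8)}=\mathbb RF\oplus{\bf 56}_{-1}\oplus(\mathfrak e_{7(7)}\oplus\mathbb Rh)\oplus{\bf 56}_{1}\oplus\mathbb RE,\qquad [E,F]=h .
\]
Here $E$ and $F$ have degrees $\pm2$ and equal norms. Normalize the roots to length $2$, identify the weight basis of ${\bf 56}_1$ with Chevalley generators, and take the representative $\mathcal G=e^{\chi+\sigma E}e^{uh}\cV(\phi)$ with $\chi\in{\bf 56}_1$. Then
\[
\mathcal G^{-1}d\mathcal G=h\,du+\cV^{-1}d\cV+e^{-u}\cV^{-1}d\chi+e^{-2u}\big(E\,d\sigma-\tfrac12[\chi,d\chi]\big).
\]
Given a curve $(u,\phi,\chi)(s)$, choose $\sigma(s)$ so that the last term vanishes. The lifted curve has speed $\varsigma$, where
\begin{equation}
\varsigma^2=u'^2+|\phi'|^2+e^{-2u}V(\phi,\chi').
\end{equation}

To bound its length from below we use one matrix element of the adjoint representation:
\begin{equation}
{\rm Ad}(e^{\chi+\sigma E})F=-\big(\sigma^2+I_4(\chi)\big)E+\text{terms of lower degree}.
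\label{cone}
\end{equation}
The coefficient is the quartic light cone of \cite{GKN}. Its sign matters to us, so we check it.
\begin{itemize}
\item The term in $\sigma^2$ comes from $({\rm ad}E)^2F=-2E$.
\item The mixed term is proportional to $({\rm ad}\chi)^2h=0$.
\item The term $\frac1{24}({\rm ad}\chi)^4F$ is an invariant quartic times $E$, hence a multiple of $I_4(\chi)E$. Two opposite weights generate an $\mathfrak{sl}(3,\mathbb R)$ in which $\chi=\rho_+E_{12}+\rho_-E_{23}$, $E=E_{13}$ and $F=E_{31}$. There $\frac1{24}({\rm ad}\chi)^4F=\frac14\rho_+^2\rho_-^2E$, which is $-I_4E$ by \eqref{norm}.
\end{itemize}

Since the roots have length $2$, two points at distance $d$ satisfy $\|{\rm Ad}(\mathcal G_1^{-1}\mathcal G_2)\|\le e^{2d}$. Put $\Delta\chi=\chi_2-\chi_1$ and suppose $I_4(\Delta\chi)>0$. By \eqref{cone}, the matrix element of this operator from $F$ to $E$ has modulus at least $e^{-2u_1-2u_2}I_4(\Delta\chi)$, whatever the value of $\sigma$. Therefore
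\begin{equation}
\int_{s_1}^{s_2}\varsigma\,ds\ \ge\ \tfrac12\log I_4(\Delta\chi)-u_1-u_2 .
\label{length}
\end{equation}
This is the only place where the BPS sign is used. For $I_4<0$ the two terms in \eqref{cone} can cancel.

\section{The one dimensional problem}
\label{oned}

Let $u,v,\mu$ be smooth on the line, with $\mu$ integrable and valued in the ${\bf 56}$, and let $\phi$ be Lipschitz. Suppose that $u'\to\mp1$ and $v'\to0$ at $\pm\infty$, and that $y=u'+v'$ obeys
\begin{equation}
-y'\ge v'^2+|\phi'|^2+e^{-2u}V(\phi,\mu).
\label{ode}
\end{equation}
We claim that
\begin{equation}
I_4\Big(\frac12\int\mu\,ds\Big)\le\Big(\frac12\int e^{2u}ds\Big)^2 .
\label{odebound}
\end{equation}

We may suppose that the left side is positive. By the scaling $u\to u+c$, $\mu\to e^c\mu$ we may also suppose that $\int e^{2u}ds=2$. Put
\[
\chi'=\mu,\qquad x(s)=-1+\int_{-\infty}^se^{2u},\qquad\Gamma=(1-x^2)e^{-2u}.
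\]
Then $\Gamma'=-2x-2u'\Gamma$. From \eqref{ode} we have $\varsigma^2\le2yu'-y^2-y'$, and so
\[
\Gamma\varsigma^2\le-(\Gamma y)'-2xy-\Gamma y^2\le-(\Gamma y)'+x^2/\Gamma .
\]
Using $2\varsigma\le\Gamma\varsigma^2+1/\Gamma$ and $ds/\Gamma=dx/(1-x^2)$, we find
\[
2\int_{s_1}^{s_2}\varsigma\,ds\le\Big[-\Gamma y-x+\log\frac{1+x}{1-x}\Big]_{s_1}^{s_2}.
\]

As $s\to\pm\infty$ we have $1\mp x\sim\frac12e^{2u}$, $\Gamma\to1$ and $y\to\mp1$. The right side is thus $\log16-2u_1-2u_2+o(1)$. Comparison with \eqref{length} gives $I_4(\int\mu\,ds)\le16$, which is \eqref{odebound}.

\section{Detailed study of the general horizon}

Take any solution of \eqref{master} on the sphere, in the coordinates of chapter \ref{ch3}. Put $\mu=e^{2u}\rho$, so that $Q=\frac12\int\bar\mu\,ds$. The average of \eqref{master} gives
\begin{equation}
-\bar\psi''\ge\av{(\partial_tv)^2+|\partial_t\phi|^2+e^{-2u}V(\phi,\mu)} .
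\label{avg}
\end{equation}

The scalars are averaged by taking barycentres. In a complete simply connected manifold of non-positive curvature, the distance between the barycentres of two probability measures is at most the mean distance under any coupling of them \cite{Stu}. Let $\bar\phi(s)$ be the barycentre of $\phi$ for the average $\av{\cdot}$.

Coupling by translation in $t$ shows that $\bar\phi$ is Lipschitz, with $|\bar\phi'|\le\av{|\partial_t\phi|}$. Coupling with a point mass shows that $\av{d(\phi,\bar\phi(s))}$ is at most the double average of $d(\phi(x),\phi(x'))$ over the slab. Integrating $|P|$ along the segment from $x$ to $x'$, as in the proof of the Poincar\'e inequality, bounds this by $C(\int|P|^2)^{1/2}\le C\sqrt{4\pi}$.

Moreover $|\nabla d(\phi,\bar\phi(s))|\le|P|$. So Statement \ref{osc} applies, with a universal constant, to
\[
\eta=-2\big(v-\bar v(s)\big)+2\sqrt3\,d\big(\phi,\bar\phi(s)\big).
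\]
By \eqref{lip} and the Schwarz inequality,
\[
e^{-2\bar u}V(\bar\phi,\bar\mu)\le\av{e^{-2u}V(\phi,\mu)}\,\av{e^{2(\psi-\bar\psi(s))+\eta}}\le C_2\av{e^{-2u}V(\phi,\mu)} .
\]
Together with \eqref{avg}, this shows that $(\bar u,\bar v,\bar\phi,\bar\mu/\sqrt{C_2})$ satisfies \eqref{ode}. Jensen's inequality gives $\frac12\int e^{2\bar u}ds\le A/4\pi$. Hence \eqref{odebound} yields
\[
I_4(Q)\le C_2^2\,(A/4\pi)^2 .
\]

By duality and scaling, $A_{\min}(Q)/\sqrt{I_4(Q)}$ is the same for all $Q$ with $I_4>0$, and we have just shown that it is positive. Round spheres with constant fields realize $A=4\pi V(\phi,Q)$ for every $\phi$ and every $Q\ne0$. When $I_4\ge0$ the infimum of these areas is $4\pi\sqrt{I_4}$. For $Q=0$ there are small Schwarzschild holes. Together with Statement \ref{counter} this proves:

\begin{statement}
\label{main1}
There is a universal constant $c_*\in(0,1]$ such that every stable horizon of $N=8$ supergravity with $I_4(Q)>0$ satisfies
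\[
A\ge4\pi c_*\sqrt{I_4(Q)},
\]
and the right side is the infimum of the area at that charge. If $I_4(Q)\le0$ the infimum is zero.
\end{statement}

\chapter{DILATONIC HORIZONS: THE SHARP CONSTANT}
\label{ch5}

\section{The variational problem}

Fix weights $\alpha_1,\dots,\alpha_n>0$ with sum $1$, and write $\E X=\sum_i\alpha_iX_i$. We consider smooth dilatons $w_i$, with $\E w=0$, and flux densities $\rho_i$ on a sphere, such that
\begin{equation}
K-\Delta v\ge|\nabla v|^2+\lambda\,\E|\nabla w|^2+\E\,e^{2w}\rho^2,\qquad q_i=\frac1{4\pi}\int\rho_i\,dA .
\label{dil}
\end{equation}
For $\lambda=1$, $n=4$ and $\alpha_i=\frac14$, this is \eqref{master} in the $STU$ model without axions. Our aim is to show that
\begin{equation}
\cR\equiv\frac{4\pi}A\prod_i|q_i|^{2\alpha_i}\le1 .
\label{goal}
\end{equation}

At $\lambda=1$ the maximization of $\cR$ is not a compact problem, as the family \eqref{family} shows. We therefore fix $\lambda>1$ and take the limit at the end. The argument has three steps:
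\begin{enumerate}
\item the supremum of $\cR$ is attained;
\item a maximizer is smooth and obeys a sharp weighted isoperimetric inequality;
\item this inequality forces all its fields to be constant.
\end{enumerate}
Constants may now depend on $\lambda$ and on the $\alpha_i$.

Write $g=e^{2(\psi-v)}g_0$, where $g_0$ is either a unit round metric, with $K_0=1$, or the flat cylinder, with $K_0=0$. Put $\xi_i=v+w_i$ and $z_i=e^{\psi-v+w_i}\rho_i$. With norms taken in $g_0$, the problem reads
\begin{gather}
K_0-\Delta_0\psi\ge|\nabla v|^2+\lambda\E|\nabla w|^2+\E z^2,\label{conf}\\
4\pi q_i=\int z_ie^{\psi-\xi_i}dA_0,\qquad A=\int e^{2\psi-2v}dA_0 .\nonumber
\end{gather}
Adding constants to $\psi$ and to the $\xi_i$ changes neither \eqref{conf} nor $\cR$. Let $\cR_\lambda$ be the supremum of $\cR$ over smooth data. The round sphere with constant fields shows that $\cR_\lambda\ge1$.

\section{Long horizons carry little charge}

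We work on the cylinder of chapter \ref{ch3}. Since $\E|\nabla\xi|^2=|\nabla v|^2+\E|\nabla w|^2$, each $\xi_i$ has Dirichlet energy at most $4\pi/\alpha_i$. Put $y=\bar\psi'$ and $\zeta_i=\av{z_i^2}^{1/2}$. Averaging \eqref{conf}, and applying Statement \ref{osc} with $\eta=-2(\xi_i-\bar\xi_i(s))$, we get
\begin{gather}
-y'\ge\bar v'^2+\lambda\E\bar w'^2+\E\zeta^2,\label{avdil}\\
|q_i|\le C\int\zeta_ie^{\bar\psi-\bar\xi_i}ds,\qquad A\ge2\pi\int e^{2\bar\psi-2\bar v}ds .\nonumber
\end{gather}

Translate $t$ so that $\bar\psi$ has its maximum at $s=0$, and normalize $\bar\psi(0)=\bar\xi_i(0)=0$. We measure the length of the horizon by
\[
T=\max\{|s|:\bar\psi(s)\ge-1\}.
\]
Concavity gives $|s|/T\le1+|\bar\psi(s)|$ for all $s$.

{\it The area.} Say $\bar\psi(T)=-1$. Concavity gives $|y(T/2)|\le2/T$. By \eqref{avdil}, $\int_0^{T/2}\bar v'^2\le2/T$, so $|\bar v|\le1$ on $[0,T/2]$. Hence
\begin{equation}
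A\ge\pi e^{-4}\,T .
\label{areaT}
\end{equation}

{\it The charges.} There is a $c_0<1$ such that, for every proper subset $\mathcal S$ of the indices and every $\xi\in\mathbb R^n$,
\begin{equation}
\sum_{i\in\mathcal S}\alpha_i\xi_i^2\le c_0\,(v^2+\lambda\E w^2),\qquad v=\E\xi,\quad w_i=\xi_i-v .
\label{gap}
\end{equation}
Indeed the inequality holds with constant $1$. Since $\lambda>1$, equality would then require $w=0$ and $\xi_i=0$ for some $i$, that is $\xi=0$.

Choose $\beta$ and $\delta>0$ with $\frac12(1+c_0)<\beta$ and $b\equiv1-\beta(1+\delta)>0$. Put
\[
\omega=|y|+\frac\delta T,\qquad J_i^\pm=\int_{\mathbb R_\pm}\frac{\bar\xi_i'^2}\omega\,ds,\qquad J_i=\max(J_i^+,J_i^-).
\]
On each half line $|y|$ is monotonic between $0$ and $1$, so
\[
\int_{\mathbb R_\pm}\frac{|y'|}\omega\,ds=L\equiv\log(1+T/\delta).
\]

Divide the indices into two sets according to the half line on which $J_i$ is attained. At least one of the two sets is proper. Then \eqref{avdil} and \eqref{gap} give
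\[
\E J\le(1+c_0)L,\qquad\int\frac{\zeta_i^2}\omega\,ds\le\frac{2L}{\alpha_i}.
\]
Integrating $|\bar\xi_i'|\le\beta\omega+\bar\xi_i'^2/(4\beta\omega)$ from $0$ to $s$, we obtain
\[
\bar\psi-\bar\xi_i\le b\,\bar\psi+\beta\delta+J_i/(4\beta).
\]
Also $\int\omega e^{2b\bar\psi}ds\le C$, because $\int|y|e^{2b\bar\psi}ds=1/b$ and $\bar\psi\le1-|s|/T$. The Schwarz inequality gives $|q_i|\le C\sqrt L\,e^{J_i/(4\beta)}$. Combining this with \eqref{areaT},
\[
\cR\le\frac{C}{T}\,\Big(1+\frac T\delta\Big)^{(1+c_0)/(2\beta)}\log\Big(1+\frac T\delta\Big).
\]
The exponent is less than one, so the right side tends to zero as $T\to\infty$.

\begin{statement}
\label{neck}
For $\lambda>1$ there is a $T_0>1$ such that all smooth data with $\cR\ge1$ have $T\le T_0$.
\end{statement}

\section{Existence of a maximizer}

Take a maximizing sequence with $\cR\ge1$. Transfer each member to the round sphere by stereographic projection of its own coordinate $e^{t+i\vartheta}$.

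The mean of $\partial_t\psi$ on the circle at $t$ is $-1+m(\{t'>t\})/2\pi$. Since $y(T)\le-1/T$, the cap $t>T_0+1$ has mass at most $2\pi(1-1/T_0)$. The same holds for the cap $t<-T_0-1$. Together with \eqref{light}, this gives a fixed finite open cover of the sphere by sets of mass at most some $M<2\pi$.

Normalize $\psi,v,w$ to have zero mean on the round sphere. By \eqref{bm}, $e^\psi$ is bounded in $L^p$ for some $p>2$. Also $\Delta_0\psi$ is bounded in $L^1$, so $\psi$ is precompact in $L^1$. Along a subsequence:
\begin{itemize}
\item $\psi$ converges in $L^1$, and $e^\psi$ converges in $L^{p'}$ for $2<p'<p$;
\item $v$ and $w$ converge weakly in $H^1$, and by Trudinger's inequality their exponentials converge in every $L^r$ with $r<\infty$;
\item $z$ converges weakly in $L^2$.
\end{itemize}
So $q_i$ and $A$ converge to their values on the limit, where $A>0$. In particular $\cR_\lambda$ is finite. By lower semicontinuity the limit satisfies \eqref{conf} in the sense of measures.

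Call {\it weak data} all solutions of \eqref{conf} in that sense with $v,w\in H^1$, $z\in L^2$, $\psi\in L^1$ and $e^\psi\in L^p$ for some $p>2$. Smoothing all fields by an average over rotations close to the identity preserves \eqref{conf}, whose right side is convex. It also does not increase $\|e^\psi\|_p$. The convergence just described then shows that $\cR\le\cR_\lambda$ for all weak data.

Our limit is therefore a maximizer among weak data. Replacing $z_i$ by $|z_i|$, we may assume $z_i\ge0$ and $q_i>0$.

\section{The field equations of the maximizer}

Write
\[
m=(1-\Delta_0\psi)\,dA_0=\big(|\nabla v|^2+\lambda\E|\nabla w|^2+\E z^2\big)dA_0+\nu ,
\]
where $\nu\ge0$ is a measure. The functions
\[
p_i=z_ie^{\psi-\xi_i}/q_i,\qquad p_0=4\pi e^{2\psi-2v}/A
\]
have mean $1$ and lie in $L^r$ for some $r>1$. Define $\Gamma$ by
\[
\Delta_0\Gamma=2(\E p-p_0),\qquad\int\Gamma\,\E z^2\,dA_0=4\pi .
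\]
Then $\Gamma\in W^{2,r}$. In particular $\Gamma$ is H\"older continuous, and $\nabla\Gamma\in L^{r'}$ for some $r'>2$.

Vary $v,w,z$ in smooth directions, or replace $\nu$ by $(1-\varepsilon)\nu$. Restore the mass $4\pi$ by rescaling all the $z_i$ by a common factor, and recover $\psi$ from $m$. The change in $m$ is a combination of finitely many fixed measures with smooth coefficients of order $\varepsilon$. By \eqref{bm} the varied fields are weak data, and we may differentiate under the integral sign:
\[
4\pi\,\delta\log\cR=\int\Big(2\E\frac{e^{\psi-\xi}\delta z}q-\delta v\,\Delta_0\Gamma-2\E\,p\,\delta w\Big)dA_0-\int\Gamma\,\delta m .
\]
By the normalization of $\Gamma$, the common rescaling of $z$ contributes nothing to this expression. Hence
\begin{gather}
\Gamma z_i=e^{\psi-\xi_i}/q_i,\qquad\int\Gamma\,d\nu=0,\nonumber\\
\dv_0(\nabla\Gamma-2\Gamma\nabla v)=0,\qquad\lambda\dv_0(\Gamma\nabla w_i)=p_i-\E p .
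\label{el}
\end{gather}

The first equation gives $\Gamma>0$ almost everywhere. Put $X=\nabla\Gamma-2\Gamma\nabla v\in L^2$. The function $\Gamma/(\Gamma+e^{2v})$ has gradient $e^{2v}X/(\Gamma+e^{2v})^2$. This is bounded in modulus by $e^{-2v}|\nabla\Gamma|+|\nabla v|$, so it lies in $L^2$. Testing $\dv_0X=0$ with this function gives $X=0$. After adding a constant to $v$ we have $\Gamma=e^{2v}$.

All negative powers of $\Gamma$ are therefore integrable. A H\"older continuous function with this property has no zero. So $\Gamma>0$ everywhere, and $\nu=0$.

Now $m$ has an integrable density, and \eqref{bm} puts $e^\psi$ in every $L^r$ with $r<\infty$. The same is then true of $z_i$, $p_i$ and $p_0$. The equations give successively $\Gamma,v,w,\psi\in W^{2,r}$. They form a semilinear elliptic system with analytic coefficients, so the fields are smooth and real analytic.

Add a constant to $\psi$ so that $A=4\pi$, and return to the metric $g$. The functions
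\[
h_i\equiv p_i/p_0=e^{-2\xi_i}/q_i^2
\]
have mean $1$ with respect to $dA$, and the equations become
\begin{align}
\dv(\Gamma\nabla v)&=\E h-1,\label{e1}\\
\lambda\dv(\Gamma\nabla w_i)&=h_i-\E h,\label{e2}\\
K-\Delta v&={\rm tr}\,\mathcal M+\E h/\Gamma,\qquad\mathcal M\equiv dv\otimes dv+\lambda\E\,dw\otimes dw .\label{e3}
\end{align}

Let $\mathcal T$ be the traceless part of $\nabla^2v+\mathcal M$. In appendix \ref{app} we check that \eqref{e1}--\eqref{e3} imply $\dv(\Gamma\mathcal T)=0$. The sphere carries no non-zero holomorphic quadratic differential, so $\mathcal T=0$.

By \eqref{e1} and \eqref{e3}, $K-\Delta v=\Delta v+{\rm tr}\,\mathcal M+2|\nabla v|^2+e^{-2v}$. Since $\mathcal T=0$, the first two terms on the right add up to $2(\nabla^2v+\mathcal M)(\tau,\tau)$ for every unit vector $\tau$. We conclude that
\begin{equation}
K-\Delta v\ge2\nabla^2v(\tau,\tau)+2(\partial_\tau v)^2+2|\nabla v|^2+e^{-2v}.
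\label{curv}
\end{equation}

\section{A weighted isoperimetric inequality}

For a region $D$ let $\cL(D)=\oint_{\partial D}e^v$. Let $I(a)$ be the least value of $\cL$ among regions of area $a\in(0,4\pi)$. We estimate $I$ by the second variation method of Bavard and Pansu \cite{BP}. It was applied with different weights on perimeter and volume by Antonelli and Xu \cite{AX}.

By the compactness theorem for sets of finite perimeter, $I$ is attained and lower semicontinuous. The boundary of a minimizer consists of finitely many smooth closed curves \cite{Mor}. On all of them
\[
H=e^v(\kappa+v_n)
\]
has the same constant value. Here $\kappa$ is the geodesic curvature and $v_n$ is the outward derivative.

Move the boundary outwards at unit speed. Then $\dot\kappa=-\kappa^2-K$, and
\[
e^{-v}\dot H=v_n(\kappa+v_n)-\kappa^2-K+\nabla^2v(n,n).
\]
Let $s$ now denote arclength and $\tau$ the unit tangent. We have $\nabla^2v(n,n)=\Delta v-\nabla^2v(\tau,\tau)$ and $\nabla^2v(\tau,\tau)=v_{ss}+\kappa v_n$. Inserting \eqref{curv},
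\[
e^{-v}\dot H\le-(\kappa+v_n)^2-e^{-2v}-3v_{ss}-4v_s^2 .
\]

Integration by parts gives $\oint e^v(3v_{ss}+4v_s^2)=\oint e^vv_s^2\ge0$. If $l$ is the length of the boundary, the Schwarz inequality then gives
\[
\oint\dot H\le-(1+H^2)\oint e^{-v}\le-(1+H^2)\,l^2/\cL .
\]
Regard $\cL$ as a function of the enclosed area along this motion. At the minimizer, $d\cL/da=H$ and $d^2\cL/da^2=l^{-2}\oint\dot H$. Therefore $d^2(\cL^2)/da^2\le-2$.

Thus at every point $I^2$ is touched from above by a smooth function with second derivative at most $-2$. For $0<c<1$, the function $I^2-c\,a(4\pi-a)$ can then have no interior minimum. Its lower limits at both ends are non-negative, so it is non-negative. Letting $c\to1$ we obtain:

\begin{statement}
\label{iso}
On the maximizer, every region of area $a$ satisfies $\cL^2\ge a(4\pi-a)$. Applied to small discs, this gives $v\ge0$ everywhere.
\end{statement}

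\section{Solution of the field equations}

From \eqref{e1} and \eqref{e2},
\begin{equation}
\dv(\Gamma\nabla\xi_i)=\tfrac1\lambda(h_i-1)+\big(1-\tfrac1\lambda\big)\E(h-1).
\label{liou}
\end{equation}
This is a Liouville system with positive coefficients. We adapt to it the isoperimetric argument that Chanillo and Kiessling \cite{CK} use in the plane.

Let $N_i(a)$ be the maximum of $\int_D(h_i-1)\,dA$ over sets of area $a$. It is concave and vanishes at $0$ and $4\pi$. Moreover $1+N_i'$ is the decreasing rearrangement of $h_i$.

Suppose that $\xi_i$ is not constant. Being analytic, it has finitely many critical values, and its level sets have zero area. So $N_i'$ is continuous, monotonic and smooth away from finitely many points. Let $D_i(a)$ be the sublevel set of $\xi_i$ of area $a$. At regular values the coarea formula gives
\[
-N_i''\oint_{\partial D_i}|\nabla\xi_i|^{-1}=2(1+N_i')>0 .
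\]
By the Schwarz inequality, $\cL(D_i)^2\le\oint\Gamma|\nabla\xi_i|\cdot\oint|\nabla\xi_i|^{-1}$. The first factor is the integral of \eqref{liou} over $D_i$. With Statement \ref{iso} we get
\begin{equation}
-a(4\pi-a)N_i''\ \le\ -\cL(D_i)^2N_i''\ \le\ 2(1+N_i')\Big(\tfrac1\lambda N_i+\big(1-\tfrac1\lambda\big)\E N\Big).
\label{chain}
\end{equation}
If $\xi_i$ is constant then $N_i=0$, and the inequality between the outer members is trivial.

Apply $\E$ to the outer members and integrate over $a$. On the left, two integrations by parts give $2\int\E N\,da$. On the right we find
\[
2\int\E N\,da+\Big[\tfrac1\lambda\E N^2+\big(1-\tfrac1\lambda\big)(\E N)^2\Big]_0^{4\pi}=2\int\E N\,da .
\]
The two sides agree, so equality holds in \eqref{chain} for almost every $a$.

Assume that some $\xi_k$ is not constant. For almost every $a$, the set $D=D_k(a)$ then has two properties:
\begin{enumerate}
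\item $\cL(D)^2=a(4\pi-a)$;
\item $\int_D(h_i-1)\,dA=N_i(a)$ for {\it every} $i$, because $\lambda>1$.
\end{enumerate}
By the second property, $\xi_i(x)\le\xi_i(x')$ for all $i$ whenever $x\in D$ and $x'\notin D$. The inequality is strict for $i=k$. So $v=\E\xi$ is not constant. It also follows that $v$ equals $\max_{\bar D}v$ on the whole of $\partial D$.

Let $a\to4\pi$. Then $\max_{\bar D}v\to\max v$. The complement of $D$ has small area, so the length of $\partial D$ satisfies $l^2\ge(4\pi-o(1))(4\pi-a)$. The first property now gives $\max v\le0$. By Statement \ref{iso}, $v\equiv0$, which is a contradiction.

All the $\xi_i$ are therefore constant, and $h_i=1$. Equation \eqref{e3} becomes $K=e^{-2v}$, and $A=4\pi$ gives $v=0$. Hence $q_i=e^{-w_i}$ and $\cR_\lambda=1$.

It remains to reach $\lambda=1$. Let $(\psi,v,w,z)$ be smooth data for \eqref{conf} with $\lambda=1$. Then $(\psi,v,w/\sqrt\lambda,z)$ are data for any $\lambda>1$, so they have $\cR\le1$. Letting $\lambda\to1$ proves \eqref{goal}.

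\begin{statement}
\label{main2}
Every smooth solution of \eqref{dil} with $\lambda\ge1$ satisfies
\[
A\ge4\pi\prod_{i=1}^n|q_i|^{2\alpha_i}.
\]
For non-zero charges, equality is attained by the round sphere with the dilatons at their attractor values.
\end{statement}

\section{Comparison with the BPS entropy}

For equal weights $\alpha_i=1/n$, the bound is the extremal area in the $U(1)^n$ theories of \cite{Emp}.

In $N=8$ supergravity, the four weights in \eqref{norm} are singlets of $SO(4,4)$ and eigenvectors of the Cartan subgroup $SO(1,1)^3$ of the $STU$ model. Suppose that on $\Sigma$ the scalars lie in the $19$ dimensional submanifold
\begin{equation}
SO(1,1)^3\times\frac{SO(4,4)}{SO(4)\times SO(4)} ,
\label{sector}
\end{equation}
which contains all seven Cartan fields. Then $|P|^2\ge\E|\nabla w|^2$ and $V\ge\E\,e^{2w}\rho^2$, with $n=4$ and $\alpha_i=\frac14$. This is so whatever the other $52$ flux densities are. Thus \eqref{master} implies \eqref{dil} with $\lambda=1$.

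In the theory \eqref{emd} take $n=2$, $\alpha_i=\frac12$, $w=(\gamma\phi,-\gamma\phi)$ and $\rho=\sqrt2(\rho_e,\rho_m)$. Then \eqref{master} is \eqref{dil} with $\lambda=1/\gamma^2$.

\begin{statement}
\label{cor}
\begin{enumerate}
\item A stable horizon of $N=8$ supergravity on which the scalars lie in \eqref{sector} satisfies $A\ge4\pi\sqrt{|q_1q_2q_3q_4|}$. If the other total charges vanish, this is $A\ge4\pi\sqrt{|I_4(Q)|}$.
\item For $0<\gamma\le1$, every stable horizon of the theory \eqref{emd} satisfies $A\ge8\pi|q_eq_m|$.
\end{enumerate}
Both constants are sharp. By Statement \ref{counter}, the range of $\gamma$ cannot be enlarged.
\end{statement}

The sharp argument uses the splitting of the fields into functions $\xi_i$, each with its own level sets. We have no such splitting for general axions, and the value of $c_*$ remains open.

\appendix
\chapter{The explicit differential identities}
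\label{app}

\section{The family \eqref{family}}

Put $f=(1-x^2)/\Gamma$. Then $K=-f''/2$, and $\Delta F=(fF')'$ for functions of $x$. From
\[
f=\frac{1-1/\Gamma}{\sinh^2B},\qquad\frac1\Gamma=\frac{L_+^{-1}+L_-^{-1}}{2\cosh B}
\]
we obtain
\[
f'\sinh B=\frac{L_+^{-1}-L_-^{-1}}\Gamma,\qquad K=\frac{L_+^{-2}-\Gamma^{-1}+L_-^{-2}}\Gamma .
\]
Since $L_\pm=e^{v\pm\phi}$,
\[
\Delta v+|\nabla v|^2+|\nabla\phi|^2=\frac12\Big(\frac{\Delta L_+}{L_+}+\frac{\Delta L_-}{L_-}\Big)=\frac{(L_+^{-1}-L_-^{-1})^2}{2\Gamma}.
\]
Subtracting this from $K$ leaves $(L_+^{-2}+L_-^{-2})/2\Gamma$, which is $V$.

\section{The divergence of $\Gamma\mathcal T$}

In two dimensions the traceless parts of $\nabla^2v$ and $dw\otimes dw$ have divergences $\frac12\nabla\Delta v+K\nabla v$ and $\Delta w\,\nabla w$. Hence
\[
\dv\mathcal T=\tfrac12\nabla\Delta v+(K+\Delta v)\nabla v+\lambda\E\,\Delta w\nabla w .
\]
Equation \eqref{e1} reads $\Delta v=(\E h-1)/\Gamma-2|\nabla v|^2$, and $\nabla h_i=-2h_i(\nabla v+\nabla w_i)$. These relations and \eqref{e2} give
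\begin{align*}
\tfrac12\nabla\Delta v&=\Gamma^{-1}\big[(1-2\E h)\nabla v-\E\,h\nabla w\big]-2\nabla^2v\cdot\nabla v,\\
\lambda\E\,\Delta w\nabla w&=\Gamma^{-1}\E\,h\nabla w-2\mathcal M\cdot\nabla v+2|\nabla v|^2\nabla v .
\end{align*}
Adding,
\[
\dv\mathcal T+2\mathcal T\cdot\nabla v=\big[\Gamma^{-1}(1-2\E h)+K-{\rm tr}\,\mathcal M+2|\nabla v|^2\big]\nabla v .
\]
By \eqref{e3} the bracket is $\Delta v+2|\nabla v|^2-(\E h-1)/\Gamma$, which vanishes by \eqref{e1}. So $\dv(\Gamma\mathcal T)=0$.

\begin{thebibliography}{99}
\bibitem{attr} S. Ferrara, R. Kallosh and A. Strominger, hep-th/9508072; S. Ferrara, G. W. Gibbons and R. Kallosh, Nucl. Phys. B500 (1997) 75.
\bibitem{KK} R. Kallosh and B. Kol, {\it $E(7)$ symmetric area of the black hole horizon}, hep-th/9602014.
\bibitem{DF} R. D'Auria and P. Fr\'e, {\it BPS black holes in supergravity: duality groups, $p$--branes, central charges and the entropy}, lecture notes, arXiv (December 1998).
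\bibitem{FK} S. Ferrara and R. Kallosh, {\it On $N=8$ attractors}, hep-th/0603247.
\bibitem{Gib} G. W. Gibbons, {\it Some comments on gravitational entropy and the inverse mean curvature flow}, hep-th/9809167.
\bibitem{DJR} S. Dain, J. L. Jaramillo and M. Reiris, {\it Area-charge inequality for black holes}, arXiv:1109.5602.
\bibitem{FS} D. Fajman and W. Simon, {\it Area inequalities for stable marginally outer trapped surfaces in Einstein-Maxwell-dilaton theory}, arXiv:1308.3659.
\bibitem{Yaz} S. Yazadjiev, Phys. Rev. D87 (2013) 024016, arXiv:1210.4684.
\bibitem{Rog} M. Rogatko, arXiv:1402.3376.
\bibitem{Emp} R. Emparan, {\it Composite black holes in external fields}, hep-th/9610170.
\bibitem{FG} S. Ferrara and M. G\"unaydin, hep-th/9708025.
\bibitem{AMS} L. Andersson, M. Mars and W. Simon, Adv. Theor. Math. Phys. 12 (2008) 853.
\bibitem{GS} G. J. Galloway and R. Schoen, Commun. Math. Phys. 266 (2006) 571.
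\bibitem{Ras} D. Rasheed, Nucl. Phys. B454 (1995) 379.
\bibitem{Her} J. Hersch, C. R. Acad. Sci. Paris A270 (1970) 1645.
\bibitem{BM} H. Brezis and F. Merle, Comm. Partial Differential Equations 16 (1991) 1223.
\bibitem{GJR} M. E. Gabach Cl\'ement, J. L. Jaramillo and M. Reiris, arXiv:1207.6761.
\bibitem{BMG} P. Breitenlohner, D. Maison and G. W. Gibbons, Commun. Math. Phys. 120 (1988) 295.
\bibitem{GKN} M. G\"unaydin, K. Koepsell and H. Nicolai, Commun. Math. Phys. 221 (2001) 57.
\bibitem{Stu} K.-T. Sturm, {\it Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003) 357.
\bibitem{BP} C. Bavard and P. Pansu, Ann. Sci. \'Ecole Norm. Sup. 19 (1986) 479.
\bibitem{AX} G. Antonelli and K. Xu, arXiv:2405.08918.
\bibitem{Mor} F. Morgan, Trans. Amer. Math. Soc. 355 (2003) 5041.
\bibitem{CK} S. Chanillo and M. K.-H. Kiessling, Geom. Funct. Anal. 5 (1995) 924.
\end{thebibliography}
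\end{document}
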